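# A short proof that the geodesic flow of a hyperbolic triangle orbifold is left-handed

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dehornoy proved that the geodesic flow of a negatively curved sphere with $n$ cone points is left-handed for $n=3$, and neither left- nor right-handed for $n\ge4$. We give a short proof that treats all cone orders at once. It uses no template, coding or surgery, and for $n=3$ it evaluates no linking number. The geometric reason for left-handedness is that any two geodesics on a triangle orbifold cross.

## 1. Introduction

Let $\Sigma$ be a sphere with $n$ cone points of orders $p_1,\dots,p_n\ge 2$, carrying a negatively curved orbifold metric. Its unit tangent bundle $M=T^1\Sigma$ is Seifert fibred over the sphere with non-zero Euler number, so it is a rational homology sphere. As in [D17, DR], we orient $M$ by the orientation of $\Sigma$ followed by the counterclockwise orientation of the fibres.

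Following Ghys [Gh], a flow on $M$ is *left-handed* if $\operatorname{lk}(\mu,\nu)<0$ for all invariant probability measures $\mu,\nu$ that charge no common periodic orbit. It is *right-handed* if these numbers are all positive. Here $\operatorname{lk}(\mu,\nu)$ is the Gauss linking integral, recalled in §7. For the measures carried by distinct periodic orbits $\gamma,\delta$ of lengths $|\gamma|,|\delta|$, it equals $\operatorname{lk}(\gamma,\delta)/(|\gamma||\delta|)$.

**Theorem A** (Dehornoy [D17]). *The geodesic flow on $T^1\Sigma$ is left-handed if $n=3$. It is neither left-handed nor right-handed if $n\ge4$.*

The difficult case is $n=3$. We prove it in the following uniform form.

**Theorem B.** *If $n=3$, there is $c>0$ such that $\operatorname{lk}(\gamma,\delta)\le -c\,|\gamma|\,|\delta|$ for all distinct periodic orbits $\gamma,\delta$.*

### Previous work

The orbifolds of type $(2,3,4g+2)$ were treated in [D15]. The only proof of the general case that I know is that of [D17]. It starts from the Dehornoy–Pinsky template [DP], with its kneading sequences and a surgery presentation of $M$. It cuts orbits into "extremal" ones, classifies these, and estimates their linking numbers through a long case analysis of polynomials in $p_1,p_2,p_3$. In the arXiv version, the case of one order equal to $2$ and two odd orders is only indicated, with a computer check for small values.

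### What is new

The contribution of this note is the proof. It removes the template, the classification and all the case-by-case estimates.

The main step is as follows. Put $L=-\operatorname{lk}$ and fix an orbit $\delta$. Every long closed geodesic can be cut at self-crossings into short ones. Cutting does not increase $L(\cdot,\delta)$, and it strictly decreases the total length. Among the finitely many short geodesics, choose one minimising $L(\cdot,\delta)/\text{length}$, and *cut a high power of it*. If the minimum were negative, one of the pieces would have a smaller ratio. So there are no base cases to check.

Several ingredients have precedents.

- Reducing to finitely many orbits by cutting is Dehornoy's strategy.
- The surface in Lemma 2 is a version of Fried's pair of pants [Fr].
- Inequalities for resolving crossings, and their relation to geodesic currents, are studied by Martínez-Granado and Thurston [MT1, MT2].
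- The principle that minimisers cannot cross themselves is familiar from Aubry–Mather theory.
- For the easy case $n\ge4$ we follow Dehornoy's use of Birkhoff's annulus [Bi].

In constant curvature, the proof of Theorem B (§§2–6) uses only elementary hyperbolic geometry and the definition of the linking number. Section 7 treats $n\ge4$, variable curvature and invariant measures.

## 2. Notation

Until §7 the curvature is $-1$, so $\Sigma=\Gamma\backslash\mathbb H$ for a cocompact Fuchsian group $\Gamma$.

A *line* is an oriented geodesic of $\mathbb H$. We write it as $(x,y)$, where $x$ and $y$ are its backward and forward endpoints on the circle at infinity. Let $\mathcal G$ be the space of lines. The map $T^1\mathbb H\to\mathcal G$, $v\mapsto(v^-,v^+)$, is a trivial $\mathbb R$-bundle whose fibres are the orbits of the flow. The sets
$$W^\pm(x)=\{v\in T^1\mathbb H: v^\pm=x\}$$
are planes, which we call *leaves*.

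Two lines *cross* if they meet transversally in $\mathbb H$. The *box* of two crossing lines $(x,y)$ and $(x',y')$ is the rectangle $I\times J\subset\mathcal G$, where $I$ and $J$ are the disjoint closed arcs with endpoints $x,x'$ and $y,y'$ respectively. If both arcs are parametrised counterclockwise, the two given lines are the lower left and upper right corners of the box.

The letters $a,b,g,h,k$ denote hyperbolic elements of $\Gamma$, **not necessarily primitive**. Such an element $g$ has an axis $A_g=(g^-,g^+)$ and a translation length $|g|$. It determines a periodic orbit $\gamma_g$ in $M$, possibly traversed several times, of total length $|g|$. All periodic orbits arise in this way. Only finitely many hyperbolic conjugacy classes have length below a given bound.

We also need to link an orbit with itself. Let $r_\varepsilon$ rotate every unit vector by the angle $\varepsilon$ about its base point. For every $h$:

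> **(P)** A compact subset of a leaf misses all lifts of $r_\varepsilon\gamma_h$ when $\varepsilon>0$ is small enough.

Indeed, only finitely many translates of $A_h$ meet a given compact subset of $\mathbb H$, and over this subset $r_\varepsilon$ moves both endpoints of each vector by a small *non-zero* amount.

By (P) we can define
$$L(g,h)=-\operatorname{lk}(\gamma_g,\,r_\varepsilon\gamma_h)\qquad(\varepsilon>0\text{ small}).$$
If the two orbits are disjoint, this is $-\operatorname{lk}(\gamma_g,\gamma_h)$. Otherwise they are multiples of one orbit. In both cases $L(g,h)=L(h,g)$. Moreover, $L$ depends only on the two conjugacy classes, and $L(g^j,h)=jL(g,h)$ for $j\ge1$.

In §§3–6 we assume $n=3$.

## 3. Any two geodesics cross

**Lemma 1.** *For any lines $A,A'$, possibly equal, some $\Gamma$-translate of $A'$ crosses $A$.*

*Proof.* The group $\Gamma$ is the orientation-preserving subgroup of the reflection group of a triangle $P_1P_2P_3$ with angles $\alpha_i=\pi/p_i$. Define $\rho_i\ge0$ by $\cosh\rho_i=1/\sin\alpha_i$, so that $\sinh\rho_i=\cot\alpha_i$. For $\{i,j,l\}=\{1,2,3\}$, the law of cosines gives
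$$\cosh d(P_i,P_j)=\frac{\cos\alpha_i\cos\alpha_j+\cos\alpha_l}{\sin\alpha_i\sin\alpha_j}<\frac{\cos\alpha_i\cos\alpha_j+1}{\sin\alpha_i\sin\alpha_j}=\cosh(\rho_i+\rho_j).$$

Say that a line *visits* $P_i$ if one of its translates passes at distance less than $\rho_i$ from $P_i$. The translates of the side $[P_i,P_j]$ cut $\mathbb H$ into bounded polygons, one around each translate of $P_l$. So every line meets a translate of this side, and by the inequality it visits $P_i$ or $P_j$. Every line therefore visits at least two of the three vertices.

It follows that $A$ and $A'$ visit a common vertex $P_i$. Translate them so that both pass at distance less than $\rho_i$ from $P_i$. A line at distance $d$ from a point subtends there the angle $2\arcsin(1/\cosh d)$. So, seen from $P_i$, our two lines cut off arcs at infinity whose angular lengths lie in $(2\pi/p_i,\pi]$.

Rotate the longer arc (either one, in case of a tie) about $P_i$ by a multiple of $2\pi/p_i$, so that its initial point lies in the interior of the other arc. Its terminal point then lies outside that closed arc. The corresponding lines cross. ∎

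## 4. Linking numbers of products

**Lemma 2.** *Suppose that $a$, $b$ and $ab$ are hyperbolic. Put $y=(ab)^+$ and $y'=(ba)^+$. For every $h$:*

1. *If $(a^-,y)$ crosses $(b^-,y')$, then $L(ab,h)\le L(a,h)+L(b,h)$.*
2. *If $(a^-,y')$ crosses $(b^-,y)$, then $L(ab,h)\ge L(a,h)+L(b,h)$.*

*In each case the inequality is strict if $A_h$ lies in the interior of the box of the two crossing lines.*

*Proof.* We have $by=y'$ and $ay'=y$. Choose unit vectors $u$ along $(b^-,y)$ and $v$ along $(a^-,y')$. Then $u,\ bu,\ v,\ av$ lie over the four successive corners
$$(b^-,y),\quad(b^-,y'),\quad(a^-,y'),\quad(a^-,y)$$
of the box. Choose a smooth section of $T^1\mathbb H\to\mathcal G$ over the box that passes through these four vectors. Its image is a rectangle $Q$ transverse to the flow. Orient $Q$ so that its boundary is
$$u\xrightarrow{\ \beta\ }bu\xrightarrow{\ \sigma\ }v\xrightarrow{\ \alpha\ }av\xrightarrow{\ \tau\ }u .$$

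The path $\beta$ joins $u$ to $bu$ in the leaf $W^-(b^-)$. This leaf is a $b$-invariant plane containing the orbit over $A_b$. So $\beta$ projects to a loop in $M$ that is homotopic to $\gamma_b$ within the image of the leaf. Likewise $\alpha\subset W^-(a^-)$ projects to a loop homotopic to $\gamma_a$. The path $a\sigma$ followed by $\tau$ joins $abu$ to $u$ in $W^+(y)$, so it projects to a loop homotopic to $-\gamma_{ab}$.

By (P), the three homotopies miss $r_\varepsilon\gamma_h$ for small $\varepsilon>0$. Writing $\bar Q$ for the projection of the chain $Q$ to $M$, we get
$$L(ab,h)-L(a,h)-L(b,h)=\bar Q\cdot r_\varepsilon\gamma_h .$$
For small $\varepsilon$, the curve $r_\varepsilon\gamma_h$ is almost tangent to the flow. So all its intersections with $\bar Q$ have the sign with which the flow crosses $Q$. There is at least one intersection if $A_h$ is interior to the box.

It remains to find this sign. At a given unit vector, let $X$ generate the geodesic flow, $H$ parallel transport to the left, and $V$ counterclockwise rotation. The frame $(X,H,V)$ is positive. Use angular coordinates $(\xi,\eta)$ on $\mathcal G$, measured from the base point of the vector. Then $H$ projects to $(-1,1)$ and $V$ projects to $(1,1)$, so $d\xi\wedge d\eta\,(H,V)<0$. Thus the flow crosses $Q$ negatively exactly when $\partial Q$ runs counterclockwise around the box.

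In case 1, the lower left and upper right corners lie under $bu$ and $av$. The boundary arrives at them along the vertical sides $\beta$ and $\alpha$, so it runs counterclockwise. In case 2, these corners lie under $u$ and $v$. The boundary arrives at them along horizontal sides, so it runs clockwise. ∎

**Corollary 3.** *Suppose that $A_a$ and $A_b$ cross, and let $B$ be their box. For $j\ge1$, the element $a^jb^j$ is hyperbolic, and its axis lies in the interior of $B$. This axis tends to $(b^-,a^+)$ as $j\to\infty$. For all large $j$,*
$$L(a^jb^j,h)\le jL(a,h)+jL(b,h)\quad\text{for every }h.$$
*If $A_h$ is interior to $B$, the inequality for this $h$ is strict for large $j$.*

*Proof.* Write $B=I\times J$. The elements $a$ and $b$ shrink $J$ towards its two different endpoints. So $a^jb^j$ maps $J$ into its interior. It is therefore hyperbolic, with attracting point in $a^jJ\cap\operatorname{int}J$. In the same way, its repelling point lies in $b^{-j}I\cap\operatorname{int}I$. This proves the claims about the axis.

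By symmetry $(b^ja^j)^+\to b^+$. So the lines $(a^-,(a^jb^j)^+)$ and $(b^-,(b^ja^j)^+)$ tend to $A_a$ and $A_b$. Apply Lemma 2(1) to $a^j$ and $b^j$. ∎

## 5. Cutting a long geodesic

**Lemma 4.** *There is $K>0$ such that every $g$ with $|g|>K$ is a product $ab$ of hyperbolic elements satisfying*
$$0<|g|-|a|-|b|\le K\qquad\text{and}\qquad L(g,h)\ge L(a,h)+L(b,h)\ \text{ for all }h .$$

*Proof.* Otherwise there is, for each integer $j\ge1$, a counterexample $g_j$ to the statement with $K=j$. We shall cut its geodesic at a self-crossing into two nearly equal loops.

Let $c_j$ parametrise the axis of $g_j$ at unit speed. Since $M$ is compact, we may conjugate the $g_j$, pass to a subsequence and choose $f_j\in\Gamma$ so that the vectors $\dot c_j(0)$ and $f_j\dot c_j(|g_j|/2)$ converge in $T^1\mathbb H$. By Lemma 1, after multiplying all the $f_j$ on the left by one element of $\Gamma$, the lines through the two limit vectors cross.

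For large $j$, the lines $f_jc_j$ and $c_j$ then cross at a point
$$o_j=c_j(s_j)=f_jc_j(s_j+l_j),\qquad l_j=|g_j|/2+O(1).$$
The angle $\theta_j$ from $f_jc_j$ to $c_j$ tends to a limit $\theta$ with $0<|\theta|<\pi$. Both $l_j$ and $l_j'=|g_j|-l_j$ tend to infinity.

For each $j$, use the disc model centred at $o_j$ in which $c_j$ is the diameter from angle $\pi$ to angle $0$. Let $T_l$ be the translation by $l$ along this diameter, and let $R_\phi$ be the rotation by $\phi$ about the centre. Then $g_j=a_jb_j$, where
$$a_j=f_j^{-1}=T_{l_j}R_{\theta_j},\qquad b_j=f_jg_j=R_{-\theta_j}T_{l'_j}.$$

*Lengths.* We have $|\operatorname{tr}(T_lR_\phi)|=2\cosh(l/2)\cos(\phi/2)$ for $|\phi|<\pi$, and $|\operatorname{tr}a|=2\cosh(|a|/2)$ for hyperbolic $a$. So $a_j$ and $b_j$ are hyperbolic for large $j$, and
$$|g_j|-|a_j|-|b_j|\longrightarrow-4\log\cos(\theta/2)\in(0,\infty).$$

*Linking.* We have $(a_jb_j)^+=0$ and $(b_ja_j)^+=b_j(0)=-\theta_j$. As $l\to\infty$, the map $T_{-l}$ collapses every closed arc avoiding $0$ to the point $\pi$. So $a_j^{-1}$ eventually maps any small closed arc centred at $\pi-\theta$ into its interior, and $b_j^{-1}$ does the same at $\pi$. Hence $a_j^-\to\pi-\theta$ and $b_j^-\to\pi$.

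The lines $(a_j^-,(b_ja_j)^+)$ and $(b_j^-,(a_jb_j)^+)$ therefore tend to the two crossing diameters $(\pi-\theta,-\theta)$ and $(\pi,0)$. So Lemma 2(2) applies for large $j$.

Thus $g_j$ is not a counterexample when $j$ is large. ∎

## 6. Proof of Theorem B in constant curvature

Call $g$ *short* if $|g|\le K$. There are finitely many short conjugacy classes. Apply Lemma 4 repeatedly. The process stops, because only finitely many lengths lie below any bound. By induction, every $g$ yields short elements $g_1,\dots,g_N$, with $N\ge1$, such that
$$L(g,h)\ge\sum_{i=1}^N L(g_i,h)\ \text{ for all }h,\qquad\quad \sum_{i=1}^N|g_i|\le|g|\le(2N-1)K. \tag{1}$$
Moreover $\sum|g_i|<|g|$ unless $g$ is short. The last bound in (1) holds because there are $N$ pieces of length at most $K$, and $N-1$ cuts, each losing at most $K$.

### Step 1: $L\ge0$

Fix $h$. Let $m$ be the minimum of $L(g,h)/|g|$ over short elements, and let $g$ attain it. Apply (1) to a power $g^j$ that is not short, and call its pieces $g_i$. Then
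$$m\,|g^j|=L(g^j,h)\ge\sum_iL(g_i,h)\ge m\sum_i|g_i| .$$
Since $\sum|g_i|<|g^j|$, this forces $m\ge0$. By (1), $L(\cdot,h)\ge0$ on all hyperbolic elements.

### Step 2: $L>0$

Fix $h$, and suppose that $S=\{g: L(g,h)=0\}$ is not empty. Let $Z\subset\mathcal G$ be the closure of $\{A_g:g\in S\}$. It is $\Gamma$-invariant.

By Lemma 1, $h$ has a conjugate $h'$ whose axis crosses $A_h$. Fix $k=h^i(h')^i$ with $i$ large. By Corollary 3, the axis $A_k$ is interior to the box of $A_h$ and $A_{h'}$. That corollary, the symmetry of $L$ and Step 1 also give $0\le L(\cdot,k)\le 2i\,L(\cdot,h)$. So $L(\cdot,k)$ vanishes on $S$ as well. We claim:

> **(∗)** If $(x,y),(x',y')\in Z$ cross, then $(x',y)$ and $(x,y')$ belong to $Z$, and the interior of the box contains neither $A_h$ nor $A_k$.

First take two crossing axes of elements $a,b\in S$. By Corollary 3 and Step 1, $a^jb^j\in S$ for large $j$. Hence $(b^-,a^+)\in Z$, and by symmetry $(a^-,b^+)\in Z$. The inequality of Corollary 3 reads $0\le0$ for both $h$ and $k$, so neither $A_h$ nor $A_k$ is interior to the box. The general case of (∗) follows by taking limits, since crossing and lying in the interior of a box are open conditions.

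It now suffices to show that $A_h\in Z$. For then $A_{h'}\in Z$ too, and the position of $A_k$ contradicts (∗).

By Lemma 1, some line of $Z$ crosses $A_h$. Let $I\times J$ be the box of these two lines. Choose $A=(x,y)$ in the compact set $Z\cap(I\times J)$ so as to minimise the total length of the subarcs $[x,h^-]\subset I$ and $[y,h^+]\subset J$.

Suppose that $x\ne h^-$ and $y\ne h^+$. Then $A_h$ crosses $A$. By Lemma 1, some translate $fA$ crosses $A$, and then $f^{-1}A$ crosses $A$ in the opposite direction. So one of these two lines, say $(x',y')\in Z$, crosses $A$ in the same direction as $A_h$ does.

By (∗), the lines $(x',y)$ and $(x,y')$ belong to $Z$. Minimality gives $x'\notin(x,h^-]$ and $y'\notin(y,h^+]$. So the six points
$$x,\ h^-,\ x',\ y,\ h^+,\ y'$$
are distinct and occur in this order around the circle. This puts $A_h$ in the interior of the box of $(x,y)$ and $(x',y')$, contradicting (∗).

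Hence $x=h^-$ or $y=h^+$. Accordingly $h^jA$ or $h^{-j}A$ tends to $A_h$ as $j\to\infty$. So $A_h\in Z$, which completes Step 2.

### Step 3: uniformity

Let $\lambda>0$ be the minimum of $L$ over the finitely many pairs of short classes. Suppose that $g$ and $h$ are cut into $N$ and $N'$ short pieces. Applying (1) in each variable gives
$$L(g,h)\ge\lambda NN'\ge\frac{\lambda}{4K^2}\,|g|\,|h| . \qquad ∎$$

## 7. Proof of Theorem A

### Four or more cone points

Let $n\ge4$, still in curvature $-1$. Number the cone points so that $p_n$ is the largest order. Take a simple closed curve $C$ separating the first two cone points from the others. By van Kampen's theorem,
$$\Gamma=(\mathbb Z/p_1*\mathbb Z/p_2)*_{\langle g\rangle}\Gamma',\qquad \Gamma'=\mathbb Z/p_3*\dots*\mathbb Z/p_n .$$
Here the class $g$ of $C$ has infinite order, so it is hyperbolic. The type $(2,2,2,2)$ admits no negatively curved metric, so $\Gamma'$ is not virtually cyclic. As a non-elementary Fuchsian group, it contains hyperbolic elements $h,h'$ with crossing axes.

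Both $h$ and $h'$ are represented by loops disjoint from $C$. The lifts of these loops and of $C$ have the same endpoints as the corresponding axes. So no translate of $A_g$ crosses $A_h$ or $A_{h'}$. No translate of $A_g$ equals $A_h$ as an unoriented line either, since $A_h$ crosses $A_{h'}$. The closed geodesics of $g$ and $h$ are thus disjoint in $\Sigma$.

The annulus swept out by $r_\theta\gamma_g$, $0\le\theta\le\pi$, therefore misses $\gamma_h$. Its boundary is $\gamma_g+\gamma_{g^{-1}}$, so
$$\operatorname{lk}(\gamma_g,\gamma_h)+\operatorname{lk}(\gamma_{g^{-1}},\gamma_h)=0. \tag{2}$$
The two terms cannot both be negative, nor both be positive. The flow is neither left-handed nor right-handed.

### Variable curvature

A negatively curved $\Sigma$ has negative orbifold Euler characteristic, so it also carries a metric of curvature $-1$. The two geodesic flows are orbit equivalent by an orientation-preserving homeomorphism [Gr]. To see this, send a unit vector $v$ of the universal cover to $(v^-,v^+,(r_{\pi/2}v)^+)$. For either metric, this identifies $M$ with the quotient by $\Gamma$ of the space of positively ordered triples at infinity, and the orbits are obtained by varying the third point.

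The equivalence preserves linking numbers of periodic orbits. It changes their lengths by bounded factors, since the two metrics are bi-Lipschitz. So Theorem B and identity (2) hold for every negatively curved metric.

### From periodic orbits to invariant measures

This last step is general and does not use the geometry of $\Sigma$. Let $X$ generate the flow. Take a Gauss linking form $\Omega$, that is, a 2-form on $M\times M$ minus the diagonal whose integral over a product of disjoint loops is their linking number. We choose it smooth on the blow-up of the diagonal, which is possible on every rational homology sphere [BC]. By definition,
$$\operatorname{lk}(\mu,\nu)=\iint\kappa\,d\mu\,d\nu,\qquad \kappa(v,w)=\Omega\big((X_v,0),(0,X_w)\big).$$

This integral is weak-∗ continuous on pairs of invariant probability measures that charge no common periodic orbit. Marty [Ma] proves a stronger continuity theorem for Anosov flows, but the statement we need can be checked directly.

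In a flow box with $X=\partial_s$, write $v=(z,s)$, $w=(z',s')$ and $r=|w-v|$. The coordinates on the blow-up are $v$, $r$ and $(w-v)/r$. In these coordinates, $\partial_s+\partial_{s'}$ is bounded and $\partial_{s'}$ has norm $O(1+|z-z'|/r^2)$. Hence
$$\kappa=\Omega(\partial_s+\partial_{s'},\partial_{s'})=O\!\left(1+\frac{|z-z'|}{|z-z'|^2+(s-s')^2}\right),$$
and the integral of $|\kappa|$ in $s,s'$ is bounded uniformly in $z\ne z'$.

Now use a partition of unity on $M\times M$ and integrate along the flow first. This writes $\operatorname{lk}(\mu,\nu)$ as a finite sum of integrals of bounded, compactly supported functions of $(z,z')$ against products of transverse measures. These functions are continuous off the set $z=z'$. That set has measure zero, because a common atom of the transverse measures would give a periodic orbit charged by both $\mu$ and $\nu$. Continuity follows from the portmanteau theorem.

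Finally, let $n=3$, and let $\mu,\nu$ be invariant probability measures charging no common periodic orbit. Sigmund's theorem [Si] says that for a mixing Anosov flow, such as ours, the probability measures carried by single periodic orbits are weak-∗ dense among the invariant ones. Choose orbits $\gamma_j,\delta_j$ whose measures tend to $\mu,\nu$.

We may assume $\gamma_j\ne\delta_j$. This is automatic for large $j$ if $\mu\ne\nu$. If $\mu=\nu$, this measure is not periodic, so we can take the $\gamma_j$ pairwise distinct and put $\delta_j=\gamma_{j+1}$. Theorem B now gives
$$\operatorname{lk}(\mu,\nu)=\lim_{j\to\infty}\frac{\operatorname{lk}(\gamma_j,\delta_j)}{|\gamma_j|\,|\delta_j|}\le-c<0 .$$
So the flow is left-handed. ∎

**Remark.** Some definitions of left-handedness also require every periodic orbit $\gamma_g$ to have negative dynamical self-linking number; see [DR]. For our flow this is, up to a positive factor, the linking number of $\gamma_g$ with its push-off along the stable direction. The fibres of $M$ are transverse to the weak stable foliation, so that linking number equals $-L(g,g)$. Step 2 shows that it is negative.

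## References

- **[Bi]** G. D. Birkhoff, *Dynamical systems with two degrees of freedom*, Trans. Amer. Math. Soc. 18 (1917), 199–300.
- **[BC]** R. Bott and A. S. Cattaneo, *Integral invariants of 3-manifolds*, J. Differential Geom. 48 (1998), 91–133.
- **[D15]** P. Dehornoy, *Geodesic flow, left-handedness and templates*, Algebr. Geom. Topol. 15 (2015), 1525–1597.
- **[D17]** P. Dehornoy, *Which geodesic flows are left-handed?*, Groups Geom. Dyn. 11 (2017), 1347–1376; arXiv:1501.02909.
- **[DP]** P. Dehornoy and T. Pinsky, *Coding of geodesics and Lorenz-like templates for some geodesic flows*, Ergodic Theory Dynam. Systems 38 (2018), 940–960.
- **[DR]** P. Dehornoy and A. Rechtman, *Left-handed geodesic flow of spheres of revolution*, arXiv:2506.19979.
- **[Fr]** D. Fried, *Transitive Anosov flows and pseudo-Anosov maps*, Topology 22 (1983), 299–303.
- **[Gh]** É. Ghys, *Right-handed vector fields & the Lorenz attractor*, Japan. J. Math. 4 (2009), 47–61.
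- **[Gr]** M. Gromov, *Three remarks on geodesic dynamics and fundamental group*, Enseign. Math. 46 (2000), 391–402.
- **[MT1]** D. Martínez-Granado and D. P. Thurston, *From curves to currents*, arXiv:2004.01550.
- **[MT2]** D. Martínez-Granado and D. P. Thurston, *Lengths as intersections on surfaces*, arXiv:2605.04031.
- **[Ma]** T. Marty, *Skewed Anosov flows are orbit equivalent to Reeb-Anosov flows in dimension 3*, arXiv:2301.00842.
- **[Si]** K. Sigmund, *On the space of invariant measures for hyperbolic flows*, Amer. J. Math. 94 (1972), 31–37.
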